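\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref,fullpage}
\usepackage{amsrefs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Hd}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short proof of the biLipschitz decomposition theorem for Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A theorem of S. Li says that a Lipschitz map from a ball of one Carnot group to another Carnot group is biLipschitz on each of boundedly many sets, which cover the ball up to a remainder whose image has small Hausdorff content.  We give a short elementary proof that uses no dyadic cubes, no differentiation theorem, and no coding scheme.  It retains the linear relation between the content and the lower Lipschitz bound $\delta$, and the number of pieces is at most exponential in a power of $1/\delta$.
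\end{abstract}

\maketitle

\section{Introduction}
Write $\Hd^N_\infty$ for $N$-dimensional Hausdorff content and $d$ for the Carnot-Carath\'eodory metric of a Carnot group.  We give a new proof of the following theorem of Li \cite{li-bilip}.

\begin{theorem} \label{t:main}
  Let $G$ be a Carnot group of Hausdorff dimension $N$ and let $H$ be any Carnot group.  There is a constant $c > 0$, and for every $\delta > 0$ an integer $M = M(\delta,G,H) > 1$, such that the following holds.  For every ball $B(x_0,R) \subset G$ and every 1-Lipschitz map $f : B(x_0,R) \to H$, there are closed sets $F_1,\dots,F_M \subseteq B(x_0,R)$ with
  \begin{align*}
    \Hd^N_\infty \left( f\left( B(x_0,R) \setminus \bigcup_{i=1}^M F_i \right) \right) < c\delta R^N
  \end{align*}
  and
  \begin{align*}
    d(f(x),f(y)) \geq \delta\, d(x,y), \qquad \forall x,y \in F_i, \ \forall i \in \{1,\dots,M\}.
  \end{align*}
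\end{theorem}

Our proof gives $c = 6 \cdot 180^N$ and, for $\delta < 1$, the bound $M \leq \exp(C\delta^{-C})$ with $C = C(G,H)$.  Tracking the constants in \cite{li-bilip} gives a doubly exponential bound.

The Euclidean case is due to Jones \cite{jones}, and a closely related result is due to G. David \cite{david}.  Schul \cite{schul} allowed the target of a map on a Euclidean cube to be any metric space, and G.C. David \cite{david-gc} treated maps between certain metric manifolds.  For Carnot domains some hypothesis on the target is needed, as Le Donne, Li, and Rajala showed \cite{llr}.

The closest earlier works are \cite{meyerson} and \cite{li-bilip}.  Meyerson \cite{meyerson} obtained a decomposition when $G$ has a suitable lattice.  He expands the horizontal part of the Pansu differential in Haar-type wavelets, and then uses a compactness argument and the change of variables formula.  Li \cite{li-bilip} removed the lattice assumption by working with Christ cubes and with the coarse differentiation theory of \cite{li-coarse}, which approximates $f$ by homomorphisms after giving $H$ a specially constructed convex norm.  The pieces are then produced by Jones's coding of cubes by words.

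We keep Jones's outline.  At most locations and scales, either $f$ separates points or it maps a ball to a set of small content, and the remaining locations and scales are handled by cutting the domain into pieces.  The simplification is in the three ingredients.
\begin{itemize}
  \item We do not approximate $f$ by a homomorphism.  We show only that, at most locations and scales, if $f$ nearly identifies $x$ and $xg$, then it nearly collapses all nearby left translates of the dilation curve from the identity to $g$.  This follows from the parallelogram law and the smoothness of the group law (Proposition \ref{p:sum} and Lemma \ref{l:spread}), and it replaces everything that \cite{li-bilip} imports from \cite{li-coarse}.
  \item The content is bounded by packing tubes around these curves in the domain (Lemma \ref{l:content}).  This replaces the study of homomorphic images of balls in \cite{li-bilip}*{Section 3}.
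  \item The pieces are obtained by picking one color at random at each scale (Lemma \ref{l:pieces}).  The colorings at different scales need not be compatible, so neither cubes nor coding are required.
\end{itemize}

Several ideas are borrowed.  The use of an $L^2$ estimate for only the horizontal part of $f$ is from \cite{meyerson}.  Telescoping a midpoint inequality is standard in quantitative differentiation \cites{bjlps,li-naor}.  Its use along horizontal lines, together with the slow divergence of parallel horizontal lines, is from \cite{li-coarse}.  The passage from horizontal directions to the whole group through words of bounded length goes back to Pansu \cite{pansu}.  Keeping the points that survive independent random choices at all scales is a device familiar from metric Ramsey theory \cite{mendel-naor}.  No result of these papers is used below; we rely only on the textbook facts listed in the next section.

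\section{Preliminaries and notations}
The content $\Hd^N_\infty(E)$ is the infimum of $\sum_j (\diam E_j)^N$ over countable covers $\{E_j\}$ of $E$.  It is countably subadditive and is not increased by 1-Lipschitz maps.  Our balls are closed, and a ball of negative radius is empty.  The theorem for open balls follows by extending $f$ to the closure.

A Carnot group is a connected, simply connected Lie group whose Lie algebra is a finite direct sum of layers $\cV_j$ with $[\cV_1,\cV_j] = \cV_{j+1}$.  Let $\g$ and $\h$ be the Lie algebras of $G$ and $H$, and let $s$ be the larger of their steps.  We identify each group with its Lie algebra by the exponential map.  Thus the identity is $0$, an element $g$ has components $g_j \in \cV_j$, and $e^v$ is just the vector $v$ regarded as a group element.  We extend the inner product on $\cV_1$ that defines $d$ so that the layers are orthogonal, and write $|\cdot|$ for the resulting Euclidean norm.  Put
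\begin{align*}
  \|g\| = d(0,g), \qquad \pi(g) = g_1, \qquad \sigma_t g = \sum_j t^j g_j \quad (t \geq 0).
\end{align*}
Let $B = B(0,1) \subset G$ and let $X_1,\dots,X_m$ be an orthonormal basis of $\cV_1(\g)$.  The notation $x = y + O(\eta)$ always refers to the \emph{Euclidean} norm: it means $|x - y| \leq C\eta$, where $C$ depends only on $G$ and $H$.

We use the following standard facts (see \cites{folland-stein,ledonne}).  The metric $d$ is left-invariant, induces the Euclidean topology, and has compact balls.  The dilation $\sigma_t$ is a homomorphism that multiplies distances by $t$.  The projection $\pi$ is a 1-Lipschitz homomorphism onto $(\cV_1,+)$, and $\|e^v\| = |v|$ for $v \in \cV_1$.  Lebesgue measure on $G$ is invariant under left and right translations, and we normalize it so that $|B(x,r)| = r^N$.  Here $N = \sum_j j \dim \cV_j(\g)$ is an integer.

The group law is polynomial.  Hence, for a bounded number of factors lying in a bounded set,
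\begin{align}
  x_j = y_j + O(\eta) \text{ for all } j \quad \Longrightarrow \quad x_1 \cdots x_k = y_1 \cdots y_k + O(\eta). \label{e:product}
\end{align}
By homogeneity $\|g\|$ is comparable to $\max_j |g_j|^{1/j}$, and so
\begin{align}
  g = O(\|g\|) \quad \text{and} \quad g = \pi(g) + O(\|g\|^2) \qquad \text{if } \|g\| \leq 1. \label{e:small}
\end{align}
For $x,y$ in a bounded set, \eqref{e:product} gives $x^{-1}y = O(|x-y|)$, so the same comparison yields
\begin{align}
  d(x,y) = O(|x-y|^{1/s}). \label{e:holder}
\end{align}
Whenever we use \eqref{e:product} or \eqref{e:holder}, the bounds on the set and on the number of factors will depend only on $G$ and $H$.

There is an integer $J = J(G)$ such that every $g \in B$ can be written as
\begin{align}
  g = e^{t_1X_{i_1}} \cdots e^{t_JX_{i_J}}, \qquad |t_j| \leq 1. \label{e:word}
\end{align}
Indeed, the sets $W_J$ of such products are compact and increase with $J$, and their union is $G$ because the $X_i$ generate $\g$.  By Baire's theorem one of them has nonempty interior.  As $W_JW_{J'} = W_{J+J'}$, their interiors cover $G$, so one of them contains the compact set $B$.

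Finally, we need the $5r$-covering lemma \cite{heinonen}*{Theorem 1.2}: any family of balls in $G$ with positive, uniformly bounded radii has a countable disjoint subfamily $\{B(x_j,r_j)\}$ such that the balls $B(x_j,5r_j)$ cover the union of the family.  Applying it to the small balls inside an arbitrary open neighborhood of a Borel set $E \subset G$ gives
\begin{align}
  \Hd^N_\infty(E) \leq 10^N |E|. \label{e:content-measure}
\end{align}

\section{Tubes and nets}
Both lemmas of this section rest on counting disjoint balls.  The first says that a map that collapses a long curve through every point has an image of small content.

\begin{lemma} \label{l:content}
  Let $\delta \in (0,1)$ and let $f : B(0,3) \to H$ be 1-Lipschitz.  Suppose that some $g \in G$ with $1/2 \leq \|g\| \leq 1$ satisfies
  \begin{align*}
    d(f(z),f(z\sigma_t g)) \leq 2\delta, \qquad \forall z \in B, \ \forall t \in [0,1].
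  \end{align*}
  Then $\Hd^N_\infty(f(B)) \leq c_1\delta$, where $c_1 = 5 \cdot 36^N$.
\end{lemma}

\begin{proof}
  For $z \in B$, let $T_z \subseteq B(0,3)$ be the union of the balls $B(z\sigma_t g,\delta)$, where $t$ runs over the multiples of $5\delta$ in $[0,1]$.  There are at least $1/(5\delta)$ of these balls.  They are disjoint, since the distances $t\|g\|$ from $z$ to their centers differ by at least $5\delta/2$.  Thus
  \begin{align*}
    |T_z| \geq \delta^{N-1}/5 \qquad \text{and} \qquad f(T_z) \subseteq B(f(z),3\delta).
  \end{align*}
  If the images of $z_1,\dots,z_k \in B$ have mutual distances greater than $6\delta$, then the sets $T_{z_j}$ are disjoint, and so $k \leq 5 \cdot 3^N \delta^{1-N}$.  For a maximal such family, the balls $B(f(z_j),6\delta)$ cover $f(B)$.  Hence $\Hd^N_\infty(f(B)) \leq k(12\delta)^N \leq c_1\delta$.
\end{proof}

The second lemma will produce the pieces.  Let $\cD = \{2,1,\frac12,\frac14,\dots\}$.  Any two distinct points $x,y \in B$ satisfy $r/2 < d(x,y) \leq r$ for exactly one $r \in \cD$, and we then call them a \emph{pair of scale $r$}.

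\begin{lemma} \label{l:pieces}
  Let $\delta \in (0,1)$, let $\{E_r\}_{r \in \cD}$ be Borel subsets of $B$ with $\sum_r |E_r| \leq K$, and put $M = \lceil 13^{NK/\delta}/\delta \rceil$.  Then there are Borel sets $A_1,\dots,A_M \subseteq B$ such that $|B \setminus \bigcup_i A_i| \leq 2\delta$ and, for all $i$ and $r$, the set $A_i \cap E_r$ contains no pair of scale $r$.
\end{lemma}

\begin{proof}
  Let $T = 13^N$.  Given $r \in \cD$, take a maximal subset of $B$ with mutual distances greater than $r/4$, and call it the net.  The balls of radius $r/8$ about its points are disjoint.  So the net is finite, and at most $T$ net points lie within $3r/2$ of a given one, itself included.  We can therefore color the net greedily with $T$ colors so that distinct points within $3r/2$ of each other get different colors.  Give each $x \in B$ the color $\chi_r(x)$ of the first net point, in a fixed enumeration, within $r/4$ of $x$.  A pair of scale $r$ is assigned distinct net points at most $3r/2$ apart, so its two points get different colors.

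  Now choose colors $\omega_r$, $r \in \cD$, independently and uniformly at random, and set
  \begin{align*}
    A = \{x \in B : \chi_r(x) = \omega_r \text{ for every $r$ such that } x \in E_r\}.
  \end{align*}
  This condition is jointly Borel in $x$ and $\omega$.  As $\chi_r$ is constant on $A \cap E_r$, that set contains no pair of scale $r$.

  Let $A_1,\dots,A_M$ be independent copies of $A$.  A point that lies in at most $K/\delta$ of the sets $E_r$ belongs to $A$ with probability at least $T^{-K/\delta}$.  It is thus missed by all the $A_i$ with probability at most $(1 - T^{-K/\delta})^M \leq e^{-1/\delta} \leq \delta$.  The other points of $B$ form a set of measure at most $\delta$, by Chebyshev's inequality.  By Fubini's theorem the expectation of $|B \setminus \bigcup_i A_i|$ is at most $2\delta$, so some outcome has the required properties.
\end{proof}

\section{Weak biLipschitzness}
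Let $f$ be a 1-Lipschitz map from a ball of $G$ to $H$.  Wherever they make sense, we define the difference quotients
\begin{align*}
  D^i_r(x) = \frac{\pi(f(xe^{rX_i})) - \pi(f(x))}{r} \in \cV_1(\h), \qquad D_r = (D^1_r,\dots,D^m_r).
\end{align*}
They satisfy $|D^i_r| \leq 1$ and
\begin{align}
  D_r(y) = D_r(x) + O\big( (d(x,y)/r)^{1/s} \big) \qquad \text{if } d(x,y) \leq r. \label{e:D-cont}
\end{align}
To see \eqref{e:D-cont}, note that $|D^i_r(y) - D^i_r(x)| \leq r^{-1}\big(d(x,y) + d(xe^{rX_i},ye^{rX_i})\big)$.  To estimate the right side we may translate and dilate so that $x = 0$ and $r = 1$.  Then $ye^{X_i} = e^{X_i} + O(\|y\|)$ by \eqref{e:product} and \eqref{e:small}, and \eqref{e:holder} gives the claim.

Let $\epsilon = 2^{-n}$, where $n \geq 1$ is an integer to be chosen later.  When $f$ is defined on $B(x,2r/\epsilon)$, we compare its difference quotients far below and far above the scale $r$:
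\begin{align*}
  \alpha_f(x,r) = \frac{1}{r^N} \int_{B(x,r/\epsilon)} |D_{\epsilon r} - D_{r/\epsilon}|^2.
\end{align*}
This is a continuous function of $x$.  The next proposition shows that it is usually small.

\begin{proposition} \label{p:sum}
  If $f : B \to H$ is 1-Lipschitz, then
  \begin{align*}
    \sum_{r \in \cD} \int_{B(0,1-2r/\epsilon)} \alpha_f(x,r) \,dx \leq m\epsilon^{-N-2}.
  \end{align*}
\end{proposition}

\begin{proof}
  Fix $i$.  For $r > 0$, let
  \begin{align*}
    U_r = \{x : xe^{tX_i} \in B \text{ for all } t \in [0,r]\}, \qquad I_r = \int_{U_r} |D^i_r|^2.
  \end{align*}
  Then $U_r$ is compact, $B(0,1-r) \subseteq U_r \subseteq B$, and $0 \leq I_r \leq 1$.  If $x \in U_{2r}$, then $x$ and $x' = xe^{rX_i}$ both lie in $U_r$, and $D^i_{2r}(x)$ is the average of $D^i_r(x)$ and $D^i_r(x')$.  The parallelogram law gives
  \begin{align*}
    |D^i_r(x) - D^i_{2r}(x)|^2 = \tfrac12 |D^i_r(x)|^2 + \tfrac12 |D^i_r(x')|^2 - |D^i_{2r}(x)|^2.
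  \end{align*}
  Integrating and using right-invariance of the measure, we get $\int_{U_{2r}} |D^i_r - D^i_{2r}|^2 \leq I_r - I_{2r}$.  These bounds telescope, so
  \begin{align*}
    \sum_{r \in 2^\Z} \int_{B(0,1-2r)} |D^i_r - D^i_{2r}|^2 \leq 1.
  \end{align*}
  Now write $D^i_{\epsilon r} - D^i_{r/\epsilon} = \sum_{k=-n}^{n-1} (D^i_{2^kr} - D^i_{2^{k+1}r})$, apply the Cauchy-Schwarz inequality, and sum over $i$.  This yields
  \begin{align*}
    \sum_{r \in \cD} \int_{B(0,1-r/\epsilon)} |D_{\epsilon r} - D_{r/\epsilon}|^2 \leq m(2n)^2 \leq m\epsilon^{-2}.
  \end{align*}
  By Fubini's theorem, the sum in the statement is at most $\epsilon^{-N}$ times this one.
\end{proof}

When $\alpha_f$ is small, the collapse of a single pair of points forces the collapse of a whole family of curves.

\begin{lemma} \label{l:spread}
  There is a constant $C_0 = C_0(G,H) \geq 1$ with the following property.  Suppose that $\epsilon \leq 1/(J+3)$, that $f : B(0,2/\epsilon) \to H$ is 1-Lipschitz, and that $\alpha_f(0,1) \leq \epsilon^{2N+2}$.  Then
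  \begin{align*}
    d(f(z),f(z\sigma_t g)) \leq d(f(0),f(g)) + C_0\epsilon^{1/s^2}, \qquad \forall z,g \in B, \ \forall t \in [0,1].
  \end{align*}
\end{lemma}

\begin{proof}
  Put $\theta = \epsilon^{1/s}$ and $a_i = D^i_{1/\epsilon}(0)$, so that $|a_i| \leq 1$.  We compute the increments of $f$ along short segments, then along long segments, and then along words.

  \emph{Short segments.}  Let $y \in B(0,J+2)$.  The ball $B(y,\epsilon^2)$ has measure $\epsilon^{2N}$ and lies in $B(0,J+3) \subseteq B(0,1/\epsilon)$.  By the bound on $\alpha_f$, it contains a point $y'$ at which $|D_\epsilon(y') - D_{1/\epsilon}(y')| \leq \epsilon$.  Applying \eqref{e:D-cont} at the scales $\epsilon$ and $1/\epsilon$ gives
  \begin{align*}
    D^i_\epsilon(y) = D^i_\epsilon(y') + O(\theta) = D^i_{1/\epsilon}(y') + O(\theta) = a_i + O(\theta).
  \end{align*}
  The element $w = f(y)^{-1}f(ye^{\epsilon X_i})$ has $\|w\| \leq \epsilon$ and $\pi(w) = \epsilon D^i_\epsilon(y)$.  So by \eqref{e:small},
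  \begin{align}
    f(y)^{-1}f(ye^{\epsilon X_i}) = e^{\epsilon a_i} + O(\epsilon\theta), \qquad \forall y \in B(0,J+2). \label{e:short}
  \end{align}

  \emph{Long segments.}  Let $y \in B(0,J+1)$.  For $|t| \leq 1$, set $p(t) = f(y)^{-1}f(ye^{tX_i})$ and $q(t) = p(t)e^{-ta_i}$.  Note that $\|p(t)\| \leq |t|$ and $\|q(t)\| \leq 2|t|$.  If $t$ and $t + \epsilon$ lie in $[-1,1]$, then \eqref{e:short} at the point $ye^{tX_i}$ says that $p(t+\epsilon) = p(t)w$ with $w = e^{\epsilon a_i} + O(\epsilon\theta)$.  By \eqref{e:product} with three factors,
  \begin{align*}
    q(t+\epsilon) = p(t)\, w\, e^{-(t+\epsilon)a_i} = p(t)\, e^{\epsilon a_i} e^{-(t+\epsilon)a_i} + O(\epsilon\theta) = q(t) + O(\epsilon\theta).
  \end{align*}
  On $[-\epsilon,\epsilon]$ we have $q = O(\epsilon)$ by \eqref{e:small}, and every $t \in [-1,1]$ is reached from this interval in at most $1/\epsilon$ steps of $\pm\epsilon$.  Adding the errors gives $q(t) = O(\theta)$.  As $p(t) = q(t)e^{ta_i}$, we conclude from \eqref{e:product} that
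  \begin{align}
    f(y)^{-1}f(ye^{tX_i}) = e^{ta_i} + O(\theta), \qquad \forall y \in B(0,J+1), \ \forall t \in [-1,1]. \label{e:long}
  \end{align}

  \emph{Words.}  Write $g$ as in \eqref{e:word} and put $h = e^{t_1a_{i_1}} \cdots e^{t_Ja_{i_J}} \in H$.  Given $z \in B$ and $t \in [0,1]$, let $z_0 = z$ and $z_j = z_{j-1}e^{tt_jX_{i_j}}$.  These points lie in $B(0,J+1)$, and $z_J = z\sigma_t g$.  By \eqref{e:long} and \eqref{e:product},
  \begin{align*}
    f(z)^{-1}f(z\sigma_t g) = \prod_{j=1}^J f(z_{j-1})^{-1}f(z_j) = \prod_{j=1}^J e^{tt_ja_{i_j}} + O(\theta) = \sigma_t h + O(\theta).
  \end{align*}
  Now \eqref{e:holder} and the triangle inequality give $d(f(z),f(z\sigma_t g)) = t\|h\| + O(\theta^{1/s})$.  The element $h$ does not depend on $z$ or $t$, and the case $z = 0$, $t = 1$ shows that $\|h\| = d(f(0),f(g)) + O(\theta^{1/s})$.  The lemma follows.
\end{proof}

Given $\delta \in (0,1)$, we now fix $\epsilon$ to be the largest power of $1/2$ for which
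\begin{align}
  \epsilon \leq 1/(J+3) \qquad \text{and} \qquad C_0\epsilon^{1/s^2} \leq \delta. \label{e:epsilon}
\end{align}
Lemmas \ref{l:content} and \ref{l:spread} combine to give our counterpart of \cite{li-bilip}*{Lemma 4.3}.

\begin{lemma} \label{l:weak-bilip}
  Let $f : B(x,2r/\epsilon) \to H$ be a 1-Lipschitz map with
  \begin{align*}
    \alpha_f(x,r) \leq \epsilon^{2N+2} \qquad \text{and} \qquad \Hd^N_\infty(f(B(x,r))) > c_1\delta r^N.
  \end{align*}
  Then $d(f(x),f(y)) \geq \delta\, d(x,y)$ whenever $r/2 < d(x,y) \leq r$.
\end{lemma}

\begin{proof}
  The map $\tilde f(z) = \sigma_{1/r}f(x\sigma_r z)$ is 1-Lipschitz.  Its difference quotient at the point $z$ and scale $\rho$ is that of $f$ at the point $x\sigma_r z$ and scale $r\rho$, so $\alpha_{\tilde f}(0,1) = \alpha_f(x,r)$.  We may therefore assume that $x = 0$ and $r = 1$.  If the conclusion fails for $y$, then $d(f(0),f(y)) < \delta$.  By Lemma \ref{l:spread} and \eqref{e:epsilon}, the hypothesis of Lemma \ref{l:content} then holds with $g = y$.  This gives $\Hd^N_\infty(f(B)) \leq c_1\delta$, a contradiction.
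\end{proof}

\section{Proof of main theorem}
Let $c = 6 \cdot 180^N$.  After translating and dilating, we may assume that the domain of $f$ is $B$.  Since $\Hd^N_\infty(f(B)) \leq 2^N$, empty sets $F_i$ will do when $\delta \geq 1$.  So let $\delta < 1$ and take $\epsilon$ as in \eqref{e:epsilon}.

We first discard the balls with small image.  Let $Z$ be the set of centers of the balls $B(x,r) \subseteq B$, $r \in \cD$, for which $\Hd^N_\infty(f(B(x,r))) \leq c_1\delta r^N$.  By the $5r$-covering lemma, $Z$ is covered by countably many of these balls $B(x_j,r_j)$ such that the balls $B(x_j,r_j/5)$ are disjoint.  Then $\sum_j (r_j/5)^N \leq |B| = 1$, and hence
\begin{align}
  \Hd^N_\infty(f(Z)) \leq c_1\delta \sum_j r_j^N \leq 5^Nc_1\delta. \label{e:Z}
\end{align}

Next, for $r \in \cD$ define the exceptional set
\begin{align*}
  E_r = B \setminus \{x \in B(0,1-2r/\epsilon) : \alpha_f(x,r) \leq \epsilon^{2N+2}\}.
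\end{align*}
The shell $B \setminus B(0,1-2r/\epsilon)$ has measure at most $2Nr/\epsilon$.  Proposition \ref{p:sum} and Chebyshev's inequality thus give
\begin{align*}
  \sum_{r \in \cD} |E_r| \leq 8N\epsilon^{-1} + m\epsilon^{-3N-4} =: K.
\end{align*}
Let $A_1,\dots,A_M$ be the sets given by Lemma \ref{l:pieces}, and let $F_i$ be the closure of $A_i \setminus Z$.  The number $M$ depends only on $\delta$, $G$, and $H$.  The set $B \setminus \bigcup_i F_i$ is contained in $Z \cup (B \setminus \bigcup_i A_i)$, so by \eqref{e:Z} and \eqref{e:content-measure},
\begin{align*}
  \Hd^N_\infty\left( f\left( B \setminus \bigcup_{i=1}^M F_i \right) \right) \leq 5 \cdot 180^N\delta + 2 \cdot 10^N\delta < c\delta.
\end{align*}

Finally, let $x,y \in A_i \setminus Z$ be distinct and let $r$ be the scale of this pair.  By Lemma \ref{l:pieces}, one of the two points, say $x$, is not in $E_r$.  Thus $B(x,2r/\epsilon) \subseteq B$ and $\alpha_f(x,r) \leq \epsilon^{2N+2}$.  As $x \notin Z$, we also have $\Hd^N_\infty(f(B(x,r))) > c_1\delta r^N$.  Lemma \ref{l:weak-bilip} gives $d(f(x),f(y)) \geq \delta\, d(x,y)$, and by continuity this inequality holds for all $x,y \in F_i$.
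\qed

\begin{remark}
  By \eqref{e:epsilon}, $\epsilon$ is comparable to $\delta^{s^2}$.  Since $M = \lceil 13^{NK/\delta}/\delta \rceil$, we obtain
  \begin{align*}
    M \leq \exp\left( C\delta^{-1-(3N+4)s^2} \right), \qquad \forall \delta \in (0,1),
  \end{align*}
  with $C = C(G,H)$.  This is the bound announced in the introduction.
\end{remark}

\end{document}
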